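\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shJ}{\mathscr{J}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\shW}{\mathscr{W}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\pr}{\operatorname{pr}}
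\newcommand{\red}{{\operatorname{red}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\title[Unusual torsion in Fano threefolds]{Unusual torsion in Fano threefolds in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fanelli and Schr\"oer found integral Fano threefolds in characteristic two, which are not Cohen--Macaulay, such that the maximal finite unipotent quotient $\Upsilon$ of $\Pic^\tau$ has order two. We show that in each characteristic $p>0$, every finite commutative unipotent group scheme occurs as $\Upsilon$ for an integral Gorenstein Fano threefold. For normal Gorenstein Fano threefolds, however, $\Upsilon$ always vanishes. If the Cohen--Macaulay condition may fail at finitely many points, then every finite subgroup scheme of a vector group, for instance $\ZZ/p\ZZ$ or $\alpha_p$, occurs as $\Pic^\tau$ itself.
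\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. The numerically trivial invertible sheaves on a proper scheme $Y$ are parametrized by a commutative algebraic group scheme $\Pic^\tau_{Y/k}$. Fanelli and Schr\"oer \cite{FS} introduced its \emph{maximal finite unipotent quotient} $\Upsilon_{Y/k}$, which they call unusual torsion. It records the $p$-primary torsion of the N\'eron--Severi group, together with the unipotent part of $\Pic^0/\Pic^0_\red$.

Our goal is to determine the group schemes that arise in this way from Fano threefolds. By an \emph{integral Fano threefold} we mean an integral proper threefold that satisfies Serre's Condition $(S_2)$ and whose dualizing sheaf is invertible and anti-ample. This is the class of threefolds in \cite[Theorem 7.3]{FS}. Such a scheme is Cohen--Macaulay outside a finite set, and it is \emph{Gorenstein} if it is Cohen--Macaulay everywhere.

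In dimension two, the examples of Reid \cite{Reid}, Schr\"oer \cite{Schroeer} and Maddock \cite{Maddock}, the last two over imperfect fields, show that del Pezzo surfaces can have $h^1(\O_Y)\neq 0$. Nevertheless, $\Upsilon_{Y/k}=0$ for all reduced del Pezzo surfaces \cite[Corollary 3.4]{FS}. Smooth Fano threefolds have $\Pic^\tau_{Y/k}=0$, see Shepherd-Barron \cite{SB} and Kawakami \cite{Kawakami}. Kawakami and Tanaka \cite{KT} recently obtained related vanishing theorems, with applications to weak Fano threefolds having canonical Gorenstein singularities. In dimension four, Waldron and Witaszek \cite{WW} found a smooth Fano variety in characteristic two with $h^1(\O_Y)=1$.

The main result of \cite{FS} gives integral Fano threefolds for $p=2$ where $\Upsilon_{Y/k}=\Pic^\tau_{Y/k}$ is $\ZZ/2\ZZ$ or $\alpha_2$. They are built from Enriques surfaces, which restricts both the characteristic and the order, and they are neither Cohen--Macaulay nor normal. Our first result removes the two restrictions and produces Cohen--Macaulay examples:

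\begin{maintheorem}[see Thm.\ \ref{gorenstein}]
For every $p>0$ and every finite commutative unipotent group scheme $U$, there is an integral Gorenstein Fano threefold $Y$ with
$$
\Upsilon_{Y/k}=\Pic^\tau_{Y/k}/(\Pic^0_{Y/k})_\red\simeq U.
$$
\end{maintheorem}

By definition, no other group schemes can occur as $\Upsilon_{Y/k}$, and the dimension cannot be lowered. One would next like to make $Y$ normal. This is impossible:

\begin{maintheorem}[see Thm.\ \ref{normal}]
Let $Y$ be a normal Gorenstein Fano threefold. Then $H^2(Y,\O_Y)=0$, the group scheme $\Pic^\tau_{Y/k}$ is smooth and connected, and $\Upsilon_{Y/k}=0$.
\end{maintheorem}

Here $p=2$ is allowed, and the singularities need not be isolated, rational or log canonical.

The threefolds in the first theorem have Picard schemes of positive dimension. Our last result extends the statement of \cite{FS}, in which $\Pic^\tau_{Y/k}$ itself is finite, to all characteristics and to groups of unbounded order:

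\begin{maintheorem}[see Thm.\ \ref{finite}]
For every $p>0$ and every finite product $U$ of group schemes of the form $\ZZ/p\ZZ$ and $\alpha_{p^j}$, there is an integral Fano threefold $Y$ with $\Upsilon_{Y/k}=\Pic^\tau_{Y/k}\simeq U$.
\end{maintheorem}

These $U$ are precisely the finite subgroup schemes of vector groups. We do not know whether the last theorem holds for the remaining unipotent $U$, or with $Y$ Gorenstein. The case of normal Fano threefolds that are not Cohen--Macaulay also remains open.

As in \cite{FS}, the examples are obtained by denormalization. We start with a $\PP^2$-bundle over a singular curve and pinch it twice along a ribbon. The first pinching is horizontal. It is modeled on the gluing along double lines in Reid's work \cite{Reid}, and it makes the anticanonical sheaf as positive as we need. The second pinching takes place along a very non-reduced fiber, and it inserts the Picard scheme of an auxiliary surface. For the first theorem, this surface is a non-reduced variant of the quotients of Godeaux and Serre \cite{Serre}, in the form for group schemes due to Raynaud \cite{Raynaud}. For the last theorem, it is defined by a derivation. Pinching was also used by Brion \cite{Brion} to realize connected algebraic groups as Picard varieties.

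The vanishing theorem relies on the inseparable coverings of Ekedahl \cite{Ekedahl} and Koll\'ar \cite{Kollar}. Maddock \cite{Maddock} combined these with Riemann--Roch on del Pezzo surfaces. We do the same in dimension three, and find that the covering would have too many sections.

Here is an outline. Section \ref{Linear systems} contains two results on polarized threefolds, which are applied to normal Fano threefolds in Section \ref{Normal}. In Section \ref{Ribbons} we describe the pinching and its effect on dualizing sheaves and Picard schemes. Section \ref{Scrolls} carries out the horizontal pinching. The two existence theorems are proved in Sections \ref{Gorenstein} and \ref{Finite}.

\section{Linear systems and maps to abelian varieties}
\label{Linear systems}

We write $\equiv$ for numerical equivalence, and often denote a Cartier divisor and its pullbacks by the same letter. We begin with a standard fact from adjunction theory.

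\begin{lemma}
\label{adjoint}
Let $S$ be the minimal resolution of a normal projective surface over an algebraically closed field, and $H$ be the pullback of an ample Cartier divisor. Then $K_S+2H$ is nef, unless $S=\PP^2$ and $H$ is the class of a line.
\end{lemma}

\begin{proof}
Suppose $K_S+2H$ is not nef. By the Cone Theorem, it is negative on some $K_S$-negative extremal ray. This ray is not spanned by a $(-1)$-curve or by the fiber of a ruling, because $H$ has positive degree on such curves. So $S=\PP^2$, and then $\deg(H)=1$.
\end{proof}

\begin{proposition}
\label{sections}
Let $V$ be an integral projective scheme, $H$ an ample Cartier divisor, and $L\equiv nH$ a Cartier divisor, for some integer $n\geq 1$. Then
$$
h^0(V,L)\leq
\begin{cases}
\frac12 n(n+2)H^2+n+1&\text{if $\dim(V)=2$;}\\[2pt]
\frac12 n^2(n+2)H^3+n+2&\text{if $\dim(V)=3$.}
\end{cases}
$$
\end{proposition}

\begin{proof}
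Write $h^0(V,L)=N+1$, where we may assume $N\geq 1$. Let $W\subset\PP^N$ be the closure of the image of the rational map $\varphi$ given by $|L|$. If $W$ is a curve, a general member of $|L|$ has at least $\deg(W)\geq N$ irreducible components. Then $N\leq nH^{\dim V}$, and we are done.

Now assume $\dim(W)\geq 2$. A general hyperplane section $W'\subset W$ is integral and spans its hyperplane. So the linear forms yield $N$ independent sections on every integral scheme that dominates $W'$.

Suppose $V$ is a surface, and let $S$ be the minimal resolution of its normalization. In the exceptional case of Lemma \ref{adjoint} we have $N+1\leq (n+1)(n+2)/2$, which suffices. Otherwise, blow up points on $S$ until $\varphi$ becomes a morphism, and let $M$ be the pullback of a hyperplane. Now $K_S+2H$ is the sum of a nef and an effective divisor. Since $M$ is nef and big and $L-M$ is effective, we get
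$$
-K_S\cdot M\leq 2H\cdot M,\qquad 1\leq H\cdot M\leq nH^2,\qquad M^2\leq n^2H^2 .
$$
By Bertini's Theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, the preimage of $W'$ has the form $aC$ for some integral curve $C$, and $N\leq h^0(C,M)$. If $a\geq 2$, then $h^0(C,M)\leq M\cdot C+1\leq M^2/2+1$. If $a=1$ and $h^1(C,M)\neq 0$, Clifford's inequality gives the same bound. In the remaining case, $h^0(C,M)=(M^2-K_S\cdot M)/2$ by Riemann--Roch. In all cases,
$$
N\leq \tfrac12M^2+H\cdot M\leq \tfrac12n(n+2)H^2.
$$

Finally, suppose $V$ is a threefold. The member of $|L|$ corresponding to $W'$ contains an integral surface $V'$ that dominates $W'$. We have $H^2\cdot V'\leq nH^3$ and $N\leq h^0(V',L)$, so the assertion follows from the surface case.
\end{proof}

The next proof uses the theorem of Miyaoka and Mori (\cite[Theorem 5]{MM}, \cite[Theorem II.5.8]{Kollar}): if a complete curve $B$ lies in the smooth locus of a projective variety and has $K\cdot B<0$, then each point of $B$ lies on a rational curve. The last step of the proof is a simple instance of the Frobenius trace method of Ejiri \cite{Ejiri}.

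\begin{proposition}
\label{albanese}
Let $Z$ be a normal projective threefold, $H$ an ample Cartier divisor, and $\Delta$ an effective Weil divisor. Suppose that $K_Z+\Delta$ is Cartier, with $K_Z+\Delta\equiv -mH$ for some integer $m\geq 2$. Then every morphism from $Z$ to an abelian variety is constant.
\end{proposition}

\begin{proof}
Suppose there is a non-constant morphism, and let $f\colon Z\ra W$ be its Stein factorization. The normal variety $W$ contains no rational curves. Applying the theorem of Miyaoka and Mori to general complete intersection curves, we see that a general point of $Z$ lies on a rational curve. Thus $\dim(W)\leq 2$.

First suppose that $W$ is a surface. The generic fiber $Z_\eta$ is a regular curve with $h^0(\O_{Z_\eta})=1$, and
$$
-2\leq 2h^1(\O_{Z_\eta})-2=-m\deg(H_\eta)-\deg(\Delta_\eta).
$$
Hence $m=2$, $\deg(H_\eta)=1$ and $h^1(\O_{Z_\eta})=0$. Removing finitely many points from $W$, we obtain a smooth open set $W^0$ over which $Z$ is Cohen--Macaulay and $f$ is flat. Its fibers are Cohen--Macaulay curves of $H$-degree one with $\chi=1$, hence projective lines. So over $W^0$ we have $Z=\PP(\shE)$ for $\shE=f_*\O_Z(H)$, and $K_Z+2H=f^*(K_W+\det\shE)$. Choose a general very ample curve $B\subset W^0$, and set $V=f^{-1}(B)$. Then
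$$
K_W\cdot B+\deg(\shE|B)=-\Delta\cdot H\cdot V\leq 0\quad\text{and}\quad \deg(\shE|B)=H^2\cdot V>0.
$$
Thus $K_W\cdot B<0$, and $W$ contains a rational curve, a contradiction.

Now suppose that $W$ is a curve, necessarily of positive genus. The generic fiber of $f$ is geometrically integral \cite[Chapter 7]{Badescu}. Choose a finite covering $W'\ra W$ by a smooth curve such that the normalization $Z'$ of the integral scheme $Z\times_WW'$ has geometrically normal generic fiber for $f'\colon Z'\ra W'$. Over the smooth locus of $Z$, the fiber product is Gorenstein, and its relative dualizing sheaf is the pullback of $\omega_{Z/W}$. Adding the conductor to the pullback of $\Delta$, we get an effective Weil divisor $\Delta'$ such that $K_{Z'/W'}+\Delta'$ is the pullback of $K_{Z/W}+\Delta$. Since $\deg(K_W)\geq 0$, the Cartier divisor $N=-(K_{Z'/W'}+\Delta')$ is ample.

Let $Q$ be the geometric generic fiber of $f'$, and $\tilde Q$ its minimal resolution. The pullback of $K_Q+\Delta'_Q$ has the form $K_{\tilde Q}+\tilde\Delta$ with $\tilde\Delta$ effective. In the exceptional case of Lemma \ref{adjoint}, we have $Q=\PP^2$ and $\deg(\Delta'_Q)=3-m\leq 1$. Otherwise $-\tilde\Delta-(m-2)H$ is nef, so $\tilde\Delta=0$ and $K_{\tilde Q}\equiv-2H$. Then $\tilde Q$ has no $(-1)$-curves, and $-K_{\tilde Q}$ is nef, big and numerically even, so $\tilde Q$ is a Hirzebruch surface. In both cases $Q$ is toric, and $\Delta'_Q$ is contained in the reduced toric boundary.

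For each power $q$ of $p$, the trace of the iterated relative Frobenius of $Z'/W'$, as in \cite[Section 2]{Ejiri}, induces a linear map
$$
f'_*\O_{Z'}\bigl((q-1)N\bigr)\lra\O_{W'}.
$$
At the geometric generic point, this is the Frobenius trace on $H^0(Q,(1-q)(K_Q+\Delta'_Q))$. It is non-zero, because $q-1$ times the toric boundary defines a Frobenius splitting of $Q$. Fix a closed point $w\in W'$. Since $N$ is ample, the sheaf on the left is globally generated after twisting by $\O_{W'}(-w)$, provided $q$ is large. This gives $h^0(\O_{W'}(-w))\neq0$, a contradiction.
\end{proof}

\section{The case of normal threefolds}
\label{Normal}

In this section, $Y$ is a normal Gorenstein Fano threefold. Set $H=-K_Y$ and $d=H^3$, and write $\chi=\chi(\O_Y)$. By Serre Duality, the cubic polynomial $P(j)=\chi(\O_Y(jH))$ satisfies $P(-1-j)=-P(j)$. Therefore
\begin{equation}
\label{riemann-roch}
P(j)=(2j+1)\left(\frac{j(j+1)}{12}\,d+\chi\right).
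\end{equation}
This is also the Euler characteristic of every Cartier divisor numerically equivalent to $jH$. For large $p$, the following result should be compared with \cite[Theorem 1.9]{PW}.

\begin{proposition}
\label{kodaira}
We have $H^1(Y,\O_Y(-L))=0$ for every Cartier divisor $L\equiv nH$ with $n\geq 1$ an integer.
\end{proposition}

\begin{proof}
By Serre Duality and Fujita's Vanishing Theorem \cite{Fujita}, this holds for all sufficiently large $n$, uniformly in $L$. Suppose the assertion is false, and choose a counterexample with $n$ maximal. Then $H^1(Y,\O_Y(-L))$ is annihilated by Frobenius. Since $Y$ is normal, a non-zero class yields a finite flat morphism $\pi\colon V\ra Y$ of degree $p$ with the following properties (\cite{Ekedahl}, \cite[II.6.1]{Kollar}, \cite[Section 1.1]{Maddock}): the scheme $V$ is integral and Gorenstein, $K_V=\pi^*(K_Y-(p-1)L)$, and $\pi_*\O_V$ has a filtration with subquotients $\O_Y(iL)$, $0\leq i\leq p-1$.

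Let $Z$ be the normalization of $V$, and $\Delta\subset Z$ the conductor. Then $K_Z+\Delta$ is Cartier and numerically equivalent to $-(1+(p-1)n)H$. By Proposition \ref{albanese}, all morphisms from $Z$, and hence from $Y$, to abelian varieties are constant. Since $Y$ is normal, $(\Pic^0_{Y/k})_\red$ is an abelian variety, dual to the Albanese variety, so it is zero. Obstruction theory gives
$$
0=\dim(\Pic^0_{Y/k})\geq h^1(\O_Y)-h^2(\O_Y).
$$
As $h^3(\O_Y)=h^0(\omega_Y)=0$, we conclude that $\chi\geq 1$.

For $i\geq1$, the group $H^2(Y,\O_Y(iL))$ is dual to $H^1(Y,\O_Y(-H-iL))$, which vanishes by the maximality of $n$. Thus $h^2(V,L)=0$. Using \eqref{riemann-roch} and the fact that $P(j)$ is increasing for $j\geq0$, we get
\begin{align*}
h^0(V,L)&\geq \sum_{i=1}^pP(in)\geq \frac p2\bigl(P(n)+P(2n)\bigr)\\
&=pd\left(\frac{n^2(n+2)}{2}+\frac{n(n-1)(2n-1)}{8}\right)+p(3n+1)\chi\\
&>\frac{n^2(n+2)}{2}\,pd+n+2.
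\end{align*}
Since $(\pi^*H)^3=pd$, this contradicts Proposition \ref{sections}.
\end{proof}

\begin{theorem}
\label{normal}
Let $Y$ be a normal Gorenstein Fano threefold. Then $H^2(Y,\shM)=0$ for all numerically trivial invertible sheaves $\shM$. The group scheme $\Pic^\tau_{Y/k}$ is an abelian variety of dimension $1-\chi(\O_Y)\geq0$. In particular, the N\'eron--Severi group is torsion-free, and $\Upsilon_{Y/k}=0$.
\end{theorem}

\begin{proof}
Serre Duality and Proposition \ref{kodaira} give $h^2(\shM)=h^3(\shM)=0$. Consequently $B=\Pic^0_{Y/k}$ is smooth, hence an abelian variety of dimension $g=h^1(\O_Y)=1-\chi$.

Suppose that $\Pic^\tau_{Y/k}$ has another connected component. Since $B(k)$ is divisible, this component contains a sheaf $\shM$ of finite order $r$. All sheaves in the component have $h^0=h^2=h^3=0$, and thus $h^1=g-1$. In particular $g\geq 1$. Let $\shP$ be a Poincar\'e sheaf on $Y\times B$, and consider the perfect complexes $R\pr_{2*}(\shP)$ and $R\pr_{2*}(\shP\otimes\shM)$ on $B$.

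The second complex is a locally free sheaf $\shE$ of rank $g-1$, placed in degree one. Hence $c_g(\shE)=0$. The first complex has fiberwise cohomology only in degrees zero and one. So it is represented by a map $\shE^0\ra\shE^1$ of locally free sheaves, where the rank of $\shE^1$ exceeds that of $\shE^0$ by $g-1$. This map fails to be injective on fibers precisely at the origin of $B$. The degeneracy locus is therefore non-empty and has the expected codimension $g$. The Thom--Porteous Formula \cite[Theorem 14.4]{Fulton} gives $\deg c_g(\shE^1-\shE^0)>0$.

On the other hand, the class $x=[\shM]-1$ in the Grothendieck ring $K^0(Y)$ is nilpotent and satisfies $(1+x)^r=1$. So it vanishes in $K^0(Y)\otimes\QQ$. It follows that $[\shE]=[\shE^1]-[\shE^0]$ in $K^0(B)\otimes\QQ$, and the two Chern numbers agree, a contradiction.
\end{proof}

In particular, $\Pic^\tau_{Y/k}=0$ if $Y$ is rationally chain connected. We do not know whether the abelian variety in the theorem can ever be non-zero.

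\section{Denormalization along ribbons}
\label{Ribbons}

We now turn to the constructions. Direct images under finite morphisms are omitted from the notation. Let $X$ be an integral projective Gorenstein threefold and $D\subset X$ a non-empty effective Cartier divisor. Suppose that the ribbon $R=2D$ is \emph{split} \cite{BE}, and fix a retraction $R\ra D$, so that $\O_R=\O_D\oplus\O_D(-D)$. Let $\pi\colon D\ra S$ be a finite morphism to a projective Cohen--Macaulay scheme of pure dimension two, subject to two conditions:
\begin{enumerate}
\item[(a)] The map $\O_S\ra\O_D$ is injective, and all associated points of its cokernel $\shQ$ are generic points of $S$.
\item[(b)] There is an invertible sheaf $\shH$ on $S$ with $\omega_X(2D)|D\simeq\pi^*(\shH^{-1})$.
\end{enumerate}
Condition (a) is automatic if $\pi$ is faithfully flat. The schemes $D$ and $S$ need not be reduced.

For coherent sheaves $\shF$ on $S$, write $\shF^*=\uHom_{\O_S}(\shF,\omega_S\otimes\shH)$. Condition (b), adjunction and duality yield an isomorphism of $\O_D$-modules
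$$
\O_D(-D)\simeq\omega_D\otimes\pi^*\shH=\O_D^*.
$$
This square-zero ideal contains the $\O_S$-submodule $\shQ^*$. We obtain a subalgebra
$$
\O_C=\O_S\oplus\shQ^*\;\subset\;\O_D\oplus\O_D^*=\O_R,
$$
which corresponds to a finite morphism $R\ra C$. By \cite[Th\'eor\`eme 5.4 and Section 6.1]{Ferrand}, the pushout $Y=X\amalg_RC$ is an integral proper scheme containing $C$ as a closed subscheme. The morphism $\nu\colon X\ra Y$ is finite and birational, with $\nu^{-1}(C)=R$, and $\O_Y\subset\O_X$ is the preimage of $\O_C\subset\O_R$. We call $Y$ the \emph{denormalization of $X$ along $\pi$}.

\begin{proposition}
\label{dualizing}
The scheme $Y$ satisfies $(S_2)$, and $\omega_Y$ is invertible, with $\nu^*\omega_Y=\omega_X(2D)$. If $\pi$ is flat, then $Y$ is Gorenstein.
\end{proposition}

\begin{proof}
As an $\O_S$-module, $\O_X/\O_Y=\O_R/\O_C$ is the direct sum of $\shQ$ and the subsheaf $\O_D^*/\shQ^*\subset\omega_S\otimes\shH$. So all its associated points have codimension one in $Y$. Since $X$ is Cohen--Macaulay, the long exact sequence of local cohomology shows that $Y$ satisfies $(S_2)$. If $\pi$ is flat, then $\shQ$ is locally free and $\O_D^*/\shQ^*=\omega_S\otimes\shH$. Then $\O_X/\O_Y$ has depth two at the closed points of $S$, and $Y$ is Cohen--Macaulay.

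The sheaf $\O_X(-R)$ is the ideal both of $R\subset X$ and of $C\subset Y$. Dualizing the two resulting short exact sequences, we see that $\omega_Y$ is the kernel of the composition
$$
\omega_X(R)\lra\omega_R=\uHom_{\O_S}(\O_R,\omega_S)\lra\uHom_{\O_S}(\O_C,\omega_S).
$$
In other words, $\omega_Y$ is the preimage of the annihilator $\O_C^\perp\subset\omega_R$.

To compute it, consider the functional $\lambda\in H^0(S,\O_R^*)$ given by $\lambda(a,\varphi)=\varphi(1)$. The associated pairing on $\O_R=\O_D\oplus\O_D^*$ is
$$
\lambda\bigl((a,\varphi)\cdot(b,\psi)\bigr)=\psi(a)+\varphi(b).
$$
It is perfect, because $D$ is Cohen--Macaulay. So $\lambda$ is a basis of the $\O_R$-module $\O_R^*=\omega_R\otimes\shH$. A local section $(b,\psi)$ is orthogonal to $\O_S$ if and only if $\psi\in\shQ^*$. It is orthogonal to $\shQ^*$ if and only if $b$ maps to zero in $\shQ^{**}$. The map $\shQ\ra\shQ^{**}$ is bijective at the generic points of $S$, hence injective by Condition (a). So the second condition means $b\in\O_S$. We conclude that $\O_C^\perp\otimes\shH=\O_C\cdot\lambda$.

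Now let $y\in C$, trivialize $\shH$ near $y$, and lift $\lambda$ to an element $\eta\in\omega_X(R)_y$. All points of $X$ over $y$ lie on $R$, so $\eta$ is a basis over the semilocal ring $\O_{X,y}$. By the preceding paragraph, $\omega_{Y,y}=\O_{Y,y}\cdot\eta$. Outside $C$, the morphism $\nu$ is an isomorphism. The assertions follow.
\end{proof}

Thus $Y$ is an integral Fano threefold as soon as $\omega_X(2D)$ is anti-ample. In the next statement, we regard cohomology groups as vector groups.

\begin{proposition}
\label{picard}
There is an exact sequence of group schemes
\begin{multline*}
0\lra N\lra\Pic^\tau_{Y/k}\lra\Pic^\tau_{X/k}\times\Pic^\tau_{S/k}\times H^1(S,\shQ^*)\\
\lra\Pic^\tau_{D/k}\times H^1(D,\O_D(-D)),
\end{multline*}
where $N$ is smooth and connected, of dimension $h^0(\O_R)-h^0(\O_C)$.
\end{proposition}

\begin{proof}
The sequence $1\ra\O_Y^\times\ra\O_X^\times\times\O_C^\times\ra\O_R^\times\ra1$ is exact, and the same holds after base change to any $k$-algebra. Taking cohomology and sheafifying, we get an exact sequence
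$$
0\lra N\lra\Pic_{Y/k}\lra\Pic_{X/k}\times\Pic_{C/k}\lra\Pic_{R/k}.
$$
Here $N$ is the quotient of the unit group scheme of the finite algebra $H^0(\O_R)$ by that of $H^0(\O_C)$. These unit groups are open subschemes of affine spaces, which gives the assertion on $N$.

Since $\nu$ is finite and surjective, an invertible sheaf on $Y$ is numerically trivial if and only if its pullback to $X$ is. So we may replace $\Pic$ by $\Pic^\tau$ throughout. Finally, the decompositions $\O_C^\times=\O_S^\times\times\shQ^*$ and $\O_R^\times=\O_D^\times\times\O_D(-D)$ split the terms for $C$ and $R$ as stated.
\end{proof}

We shall also use the following well-known fact.

\begin{lemma}
\label{thickening}
Let $Z_0\subset Z$ be a nilpotent thickening of proper schemes. Suppose that the ideal has a finite filtration by ideals whose subquotients are $\O_{Z_0}$-modules with $H^1=0$. Then $\Pic_{Z/k}\ra\Pic_{Z_0/k}$ is a monomorphism.
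\end{lemma}

\begin{proof}
By induction, we may assume that the ideal $\mathscr{I}$ has square zero and $H^1(\mathscr{I})=0$. Now use the exact sequence $0\ra\mathscr{I}\ra\O_Z^\times\ra\O_{Z_0}^\times\ra1$, after base change to arbitrary $k$-algebras.
\end{proof}

\section{Scrolls and non-reduced fibers}
\label{Scrolls}

Fix an integer $r\geq 1$ and a power $q>1$ of $p$, and set
$$
A=k[z_1,\ldots,z_r]/(z_1^q,\ldots,z_r^q).
$$
Write $A=k\oplus\mathfrak{a}\oplus k\sigma$, where $\sigma=(z_1\cdots z_r)^{q-1}$, and $\mathfrak{a}$ is spanned by the monomials other than $1$ and $\sigma$. We first place $\Spec(A)$ on a curve. Choose distinct non-zero scalars $c_1,\ldots,c_r$, and consider the affine scheme with equations
\begin{equation}
\label{curve}
z_i^q+t^2(t-c_i)(z_i+1)=0,\qquad 1\leq i\leq r.
\end{equation}
It is a complete intersection, and is finite and flat over the $t$-line. The $i$-th equation is Eisenstein at $t=c_i$, where the other equations define \'etale coverings. By induction on $r$, the generic fiber is the spectrum of a field, so the scheme is integral.

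Let $\Gamma$ be its compactification that is regular at infinity. This is an integral Gorenstein curve with a finite flat morphism $t\colon\Gamma\ra\PP^1$. The Cartier divisor $\Theta\subset\Gamma$ given by $t=0$ has
$$
\Theta=\Spec(A)\quad\text{and}\quad 2\Theta=\Spec A[t]/(t^2).
$$

Next we introduce the fibers. Let $\PP^2=\Proj k[x_0,x_1,u]$, and let $\ell$ be the line $u=0$. The surface
$$
T=\Proj k[x_0,x_1,u^2,u^3]
$$
is a sextic in the smooth locus of $\PP(1,1,2,3)$, with normalization $\PP^2$. The sheaf $\O_T(1)$ is invertible and ample, and $H^1(T,\O_T(i))=0$ for all $i$. The quotient $\O_{\PP^2}^\times/\O_T^\times\simeq\O_\ell(-1)$ has no cohomology, whence $\Pic_{T/k}=\Pic_{\PP^2/k}=\ZZ$.

We distinguish two cases. Each comes with a finite flat morphism $g\colon\Gamma\ra\Gamma'$, a non-reduced surface $F$, and a finite morphism $F\ra F_0$:
\begin{enumerate}
\item[(I)] The morphism $g$ is the identity of $\Gamma$. We set $F_0=T$ and $F=T\times\Spec(A)$.
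\item[(II)] The morphism $g$ is $t\colon\Gamma\ra\PP^1$. We set $F_0=\PP^2$, and let $F$ be the relative spectrum of the algebra
$$
\O_F=\O_{\PP^2}\oplus\bigl(\mathfrak{a}\otimes\O_{\PP^2}(-\ell)\bigr)\oplus\bigl(\sigma\otimes\O_{\PP^2}(-2\ell)\bigr)\subset A\otimes\O_{\PP^2}.
$$
\end{enumerate}
In both cases, $F\ra F_0$ is a retraction onto $F_\red$. The grading of $A$ induces a grading on $\O_F$ whose pieces are sums of sheaves $\O_{F_0}(i)$. With Lemma \ref{thickening} we get
\begin{equation}
\label{fiber}
H^1(F,\O_F)=0\quad\text{and}\quad\Pic_{F/k}=\Pic_{F_0/k}=\ZZ.
\end{equation}

\begin{proposition}
\label{ambient}
In each of the two cases, there is an integral projective Gorenstein threefold $X$ containing $F$ as an effective Cartier divisor, with the following properties:
\begin{enumerate}
\item[(i)] We have $\Pic^\tau_{X/k}=\Pic^0_{\Gamma'/k}$. This is smooth and connected, and is trivial in Case {\rm(II)}.
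\item[(ii)] We have $2F=F\times\Spec k[t]/(t^2)$. So this ribbon is split, and $\O_F(-F)\simeq\O_F$.
\item[(iii)] The sheaf $\omega_X(2F)$ is anti-ample, and its restriction to $F$ is the pullback of $\O_{F_0}(-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an invertible sheaf $\shL$ on $\Gamma'$ and set $\shM=\omega_\Gamma\otimes g^*\shL^{\otimes2}$. We take $\deg(\shL)$ so large that $g^*\shL(-2\Theta)$ and $\shM(-2\Theta)$ are ample. Consider
$$
P=\PP(g^*\shL\oplus g^*\shL\oplus\shM)\quad\text{and}\quad D=\PP(g^*\shL\oplus g^*\shL)=\PP^1\times\Gamma.
$$
Then $\omega_P=\O_P(-3)\otimes\shM^{\otimes2}$ and $\O_P(D)=\O_P(1)\otimes\shM^{-1}$, hence $\omega_P(2D)=\O_P(-1)$. Projection from the section $\PP(\shM)$ splits the ribbon $2D$. The morphism
$$
\pi=\operatorname{id}\times g\colon D\lra S=\PP^1\times\Gamma'
$$
is finite and faithfully flat, and $\O_D(1)$ is the pullback of $\shH=\O_{\PP^1}(1)\boxtimes\shL$. Let $X$ be the denormalization of $P$ along $\pi$. By Proposition \ref{dualizing} it is Gorenstein, and $\omega_X$ pulls back to $\O_P(-1)$.

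The locally free sheaves $\shQ^*$ and $\O_D^*$ on $S$ restrict to sums of copies of $\O_{\PP^1}(-1)$ on the fibers of $S\ra\Gamma'$, so they have no cohomology. In particular $h^0(\O_{2D})=1$. Moreover, $\Pic^\tau_{P/k}\ra\Pic^\tau_{D/k}$ is an isomorphism. Proposition \ref{picard} now gives $\Pic^\tau_{X/k}=\Pic^\tau_{S/k}=\Pic^0_{\Gamma'/k}$, which proves (i).

The projection $P\ra\Gamma'$ factors over $X$. Let $B'\subset B$ be the local rings of $\Gamma'$ and $\Gamma$ at the point $t=0$. Over $B'$ we may write $P=\Proj B[x_0,x_1,u]$, where $D$ is given by $u=0$ and the retraction by $(x_0:x_1)$. The isomorphism $\O_D(-D)\simeq\O_D^*$ then amounts to a generator $\lambda$ of the $B$-module $\Hom_{B'}(B,B')$. By construction, $X$ becomes the homogeneous spectrum of
$$
B'[x_0,x_1]\;\oplus\; u\operatorname{Ker}(\lambda)[x_0,x_1]\;\oplus\; u^2B[x_0,x_1,u].
$$
In Case (I), this ring is $B[x_0,x_1,u^2,u^3]$. In Case (II), the monomials in the $z_i$ with exponents below $q$ form a $B'$-basis of $B$. Taking the coefficient of $\sigma$ generates $\Hom_{B'}(B,B')$, because this holds modulo $t$. After rescaling $u$ by a unit of $B$, we may assume that $\lambda$ is this functional.

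In both cases, the displayed ring is a direct summand of $B[x_0,x_1,u]$ as a $B'$-module. Its reduction modulo $t^2$ is therefore the corresponding subring of $(A[t]/(t^2))[x_0,x_1,u]$. This identifies the divisor $t=0$ in $X$ with $F$, and proves (ii).

Finally, the inverse of $\omega_X(2F)$ pulls back to $\O_P(1)\otimes\O_\Gamma(-2\Theta)$, which is ample by the choice of $\shL$. It has degree one on the reduced fiber $\PP^2\subset P$ over $t=0$, which is the normalization of $F_0$. Together with \eqref{fiber}, this gives (iii).
\end{proof}

\section{Gorenstein Fano threefolds with prescribed torsion}
\label{Gorenstein}

We now use Case (I). The torsion comes from the following infinitesimal version of the Godeaux--Serre construction.

\begin{proposition}
\label{godeaux}
Let $U$ be a finite commutative unipotent group scheme. For suitable $r$ and $q$, there is a finite $T$-scheme $S$ with $\Pic^\tau_{S/k}\simeq U$, together with a faithfully flat $T$-morphism $T\times\Spec(A)\ra S$. In particular, $S$ is Cohen--Macaulay of pure dimension two.
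\end{proposition}

\begin{proof}
Set $V=H^0(U,\O_U)$. The Cartier dual $G=\uHom(U,\GG_m)$ is a closed subgroup scheme of the unit group of the algebra $V$. Since $U$ is unipotent, $G$ is infinitesimal. Choose $q=p^j$ with $j\geq 1$ such that $G$ is annihilated by the $j$-fold relative Frobenius.

Regard $\shW=V^{\oplus3}\otimes\O_T(2)$ as a vector bundle over $T$, on which $G$ acts by multiplication. Write $\shW[q]$ for the kernel of its $j$-fold relative Frobenius over $T$. Consider the section
$$
s=(1\otimes x_0^2,\,1\otimes x_1^2,\,1\otimes u^2)
$$
and the translate $\tilde S=s+\shW[q]$. This is the preimage of a section under the iterated Frobenius. Frobenius respects multiplication and is trivial on $G$, so $\tilde S$ is $G$-stable.

The sections $x_0^2,x_1^2,u^2$ have no common zero. So locally on $\tilde S$, after trivializing $\O_T(2)$, one of the three coordinates takes values in the unit group of $V$. Hence $G$ acts freely. The quotient $S=\tilde S/G$ is finite over $T$, and $\tilde S\ra S$ is a $G$-torsor.

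The structure sheaf of $\tilde S\simeq\shW[q]$ is a graded $\O_T$-algebra. Its piece of degree zero is $\O_T$, and its piece of degree $i\geq1$ is a sum of copies of $\O_T(-2i)$. Thus $h^0(\O_{\tilde S})=1$, and $\Pic^\tau_{\tilde S/k}=0$ by Lemma \ref{thickening}. Consequently $\Pic^\tau_{S/k}$ is the kernel of $\Pic_{S/k}\ra\Pic_{\tilde S/k}$. By descent, this kernel classifies the $G$-linearizations of $\O_{\tilde S}$. Since $h^0(\O_{\tilde S})=1$, over any $k$-algebra these are the characters of $G$. Hence $\Pic^\tau_{S/k}=\uHom(G,\GG_m)=U$.

Finally, choose a surjection $\O_T^{\oplus r}\ra\shW$. It splits locally, so the induced morphism on Frobenius kernels $T\times\Spec(A)\ra\shW[q]$ is faithfully flat. Composing with the translation by $s$ and the quotient map gives the required morphism. The Cohen--Macaulay property descends along it.
\end{proof}

\begin{theorem}
\label{gorenstein}
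For every finite commutative unipotent group scheme $U$, there is an integral Gorenstein Fano threefold $Y$ with
$$
\Upsilon_{Y/k}=\Pic^\tau_{Y/k}/(\Pic^0_{Y/k})_\red\simeq U.
$$
\end{theorem}

\begin{proof}
Take $\pi\colon F=T\times\Spec(A)\ra S$ from Proposition \ref{godeaux}, and $F\subset X$ from Case (I) of Proposition \ref{ambient}. The ribbon $2F$ is split. Condition (a) holds by faithful flatness, and Condition (b) holds with $\shH$ the pullback of $\O_T(1)$. Let $Y$ be the denormalization of $X$ along $\pi$. By Proposition \ref{dualizing} it is Gorenstein. The sheaf $\omega_Y$ is anti-ample, because this holds for its pullback $\omega_X(2F)$.

By \eqref{fiber}, both $\Pic^\tau_{F/k}$ and $H^1(F,\O_F(-F))$ vanish. Proposition \ref{picard} thus gives a short exact sequence
$$
0\lra N\lra\Pic^\tau_{Y/k}\lra\Pic^0_{\Gamma/k}\times U\times H^1(S,\shQ^*)\lra0.
$$
The kernel of the resulting epimorphism $\Pic^\tau_{Y/k}\ra U$ is an extension of smooth connected group schemes, hence smooth and connected. Since $U$ is finite, this kernel equals $(\Pic^0_{Y/k})_\red$. It maps trivially to every finite group scheme, so $\Upsilon_{Y/k}=U$.
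\end{proof}

For example, every finite abelian $p$-group is the torsion subgroup of the N\'eron--Severi group of an integral Gorenstein Fano threefold.

\section{Fano threefolds with finite torsion}
\label{Finite}

To make $\Pic^\tau_{Y/k}$ finite, we must eliminate the three connected groups that occur in the preceding proof. Case (II) removes the Jacobian. The other two will vanish for a suitable non-flat morphism $F\ra S$.

Let $U\neq0$ be a finite product of group schemes $\ZZ/p\ZZ$ and $\alpha_{p^j}$. The first is given by the equation $a^p=a$, and the second by $a_1^p=a_2,\ldots,a_{j-1}^p=a_j,\ a_j^p=0$. So we may write
$$
U=\{a\in\GG_a^n\mid a_i^p=\mu_i(a)\text{ for }1\leq i\leq n\}
$$
with linear forms $\mu_i$. We first express these equations through logarithmic derivatives.

Set $B=k[y]/(y^p)$, and let $\Lambda$ be any $k$-algebra. Call an element of $B\otimes\Lambda$ \emph{logarithmic} if it has the form $b'/b$ for a unit $b$, where $b'=db/dy$. We have the classical criterion of Cartier:
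\begin{equation}
\label{cartier}
\textstyle\sum\varphi_jy^j\text{ is logarithmic}\quad\Longleftrightarrow\quad\varphi_{p-1}=\varphi_0^p.
\end{equation}
Indeed, every unit is the product of a constant and of factors $1-cy^j$ with $1\leq j\leq p-1$. Their logarithmic derivatives $-j\sum_{i\geq1}c^iy^{ij-1}$ satisfy the additive condition on the right. Conversely, with these factors one can successively prescribe $\varphi_0,\ldots,\varphi_{p-2}$, and then $\varphi_{p-1}$ is determined.

\begin{lemma}
\label{forms}
There are $np$ surjective $B$-linear forms $\rho\colon B^n\ra B$ with the following property. For every $k$-algebra $\Lambda$, the vectors $v\in B^n\otimes\Lambda$ for which all $\rho(v)$ are logarithmic are precisely the elements of $U(\Lambda)\subset\Lambda^n$.
\end{lemma}

\begin{proof}
Choose $c\in k$ with $c^p\neq c$. For $1\leq i\leq n$ and $1\leq j\leq p-2$, take the forms
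$$
v_i+y^{p-1}\mu_i(v),\qquad cv_i+c^py^{p-1}\mu_i(v),\qquad(1+y^j)v_i+y^{p-1}\mu_i(v).
$$
They are surjective, because they are non-zero modulo $y$. Write $v_i=\sum v_{ij}y^j$ and $a=(v_{10},\ldots,v_{n0})$, and set $\delta_i=a_i^p-\mu_i(a)$. By \eqref{cartier}, the values are logarithmic if and only if
$$
v_{i,p-1}=\delta_i,\qquad cv_{i,p-1}=c^p\delta_i,\qquad v_{i,p-1}+v_{i,p-1-j}=\delta_i.
$$
These equations say that all $\delta_i$ vanish and that $v=a$.
\end{proof}

Each of these conditions will be imposed at a separate point of the affine plane $\PP^2\smallsetminus\ell$.

\begin{lemma}
\label{points}
Let $e=2(np-1)$. There is a finite set $Z=Z_0\amalg Z_1$ in the affine plane, with $|Z_1|=np$, such that the following hold:
\begin{enumerate}
\item[(i)] Every function on $Z$ comes from a polynomial of degree at most $e$.
\item[(ii)] The twisted ideal sheaf $\mathscr{I}_Z(e)$ on $\PP^2$ is globally generated.
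\item[(iii)] The polynomials of degree less than $e$ that vanish on $Z_0$ are the scalar multiples of a single polynomial $h$, and $h$ has no zero on $Z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct scalars $\gamma_0,\ldots,\gamma_e$. Set $P_{ij}=(\gamma_i,\gamma_j)$ and $\Delta_d=\{P_{ij}\mid i+j\leq d\}$. The Newton polynomial
$$
N_{ij}=\prod_{m<i}(x_0-\gamma_m)\prod_{m<j}(x_1-\gamma_m)
$$
is non-zero at $P_{i'j'}$ precisely when $i'\geq i$ and $j'\geq j$. Hence for $d\leq e$, the polynomials of degree at most $d$ restrict bijectively to the functions on $\Delta_d$. Put
$$
Z_0=\Delta_{e-1}\smallsetminus\{P_{00}\}\quad\text{and}\quad Z_1=\{P_{00}\}\cup\{P_{i,e-i}\mid i\text{ odd}\}.
$$
Then $|Z_1|=e/2+1=np$, and (i) holds because $Z\subset\Delta_e$.

The polynomials $N_{i,e-i}$ with $i$ even vanish on $Z$. Two of them, $N_{e0}$ and $N_{0e}$, cut out the reduced grid $\{P_{ij}\mid i,j<e\}$ in $\PP^2$. For a point $P_{ij}$ of this grid outside $Z$, the largest even integer $i'\leq i$ satisfies $e-i'\leq j$. So $N_{i',e-i'}$ does not vanish there. This proves (ii).

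The first part of (iii) follows from interpolation on $\Delta_{e-1}$, and $h(P_{00})\neq0$. Suppose $i+j=e$ with $i$ odd. Since $\deg(h)<i+j$, the divided difference of $h$ of order $(i,j)$ is zero. It is a linear combination, with all coefficients non-zero, of the values $h(P_{i'j'})$ for $i'\leq i$ and $j'\leq j$. Apart from $P_{00}$ and $P_{ij}$, these points lie in $Z_0$. Thus $h(P_{ij})\neq0$.
\end{proof}

Index the forms of Lemma \ref{forms} as $\rho_\zeta$ with $\zeta\in Z_1$. Write $\O=\O_{\PP^2}$ and $\shN=B^n\otimes\O(e\ell)$. Let $\shN'\subset\shN$ be the $B\otimes\O$-submodule of local sections $\varphi$ satisfying
$$
\varphi(\zeta)=0\ \text{ for }\zeta\in Z_0\qquad\text{and}\qquad\rho_\zeta(\varphi(\zeta))=0\ \text{ for }\zeta\in Z_1.
$$
It contains $\mathscr{I}_Z\shN$. By parts (i) and (ii) of Lemma \ref{points}, it is generated as an $\O$-module by global sections $f_1,\ldots,f_m$. By part (i), there is also a section $\theta\in H^0(\PP^2,\shN)$ that vanishes on $Z_0$ and has $\rho_\zeta(\theta(\zeta))=h(\zeta)$ for all $\zeta\in Z_1$.

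We now take Case (II) with $q=p$ and $r=m+2$, and name the variables as follows:
$$
A=k[w,y,z_1,\ldots,z_m]/(w^p,y^p,z_1^p,\ldots,z_m^p).
$$
Let $A_1\subset A$ be the subalgebra generated by $y$ and the $z_i$, with maximal ideal $\mathfrak{m}_1$. Since $\sigma$ involves $w$, we have $\mathfrak{m}_1\subset\mathfrak{a}$. So we get a subalgebra
$$
\O_{F_1}=\O\oplus\bigl(\mathfrak{m}_1\otimes\O(-\ell)\bigr)\subset\O_F.
$$
Regard $\shN$ as an $A_1$-module via $A_1/(z_1,\ldots,z_m)=B$. There is a unique $\O$-linear derivation
$$
\partial\colon A_1\otimes\O\lra\shN\qquad\text{with}\qquad\partial(y)=\theta,\quad\partial(z_i)=f_i.
$$
Let $\O_S\subset\O_{F_1}$ be the kernel of its restriction to $\O_{F_1}$, and $S$ be the relative spectrum over $\PP^2$. Since $\partial(\sum b_iz_i)=\sum b_if_i$ for local sections $b_i$ of $\O(-\ell)$, we have
\begin{equation}
\label{image}
\shN'(-\ell)\subset\partial(\O_{F_1})\subset\shN(-\ell).
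\end{equation}

\begin{proposition}
\label{surface}
We have $\Pic^\tau_{S/k}\simeq U$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a $k$-algebra, and indicate base change by a subscript. Consider the homomorphism of abelian sheaves
$$
\O_{F_{1,\Lambda}}^\times\lra\shN(-\ell)_\Lambda,\qquad f\longmapsto\bar f^{-1}\partial(f),
$$
where $\bar f$ is the image of $f$ in $B\otimes\O_\Lambda$. Its kernel is $\O_{S_\Lambda}^\times$. Write $\shJ$ for its image. We have $h^0(\O_{F_1})=1$, and $\Pic^\tau_{F_1/k}=0$ by Lemma \ref{thickening}. The long exact sequence therefore gives
$$
\Pic^\tau_{S/k}(\Lambda)=\operatorname{Ker}\bigl(\Pic(S_\Lambda)\ra\Pic(F_{1,\Lambda})\bigr)=H^0(\PP^2_\Lambda,\shJ),
$$
functorially in $\Lambda$.

The units $1+\sum b_iz_i$ show that $\shJ$ contains $\shN'(-\ell)_\Lambda$. So $\shJ$ is determined by its image in $(\shN/\shN')_\Lambda$, which is supported on $Z$. Modulo $\shN'_\Lambda$, the element $\bar f^{-1}\partial(f)$ equals $(\bar f'/\bar f)\theta$. Since $Z$ is disjoint from $\ell$, every unit of $B\otimes\Lambda$ occurs as a value $\bar f(\zeta)$. Thus a global section $\varphi$ of $\shN(-\ell)_\Lambda$ lies in $\shJ$ if and only if
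$$
\varphi(\zeta)=0\ \text{ for }\zeta\in Z_0,\qquad \rho_\zeta(\varphi(\zeta))/h(\zeta)\ \text{ is logarithmic for }\zeta\in Z_1.
$$
Here $\varphi$ is a polynomial of degree less than $e$ with coefficients in $B^n\otimes\Lambda$. By Lemma \ref{points}, the first condition means $\varphi=hv$ for a unique $v\in B^n\otimes\Lambda$. The second then says that all $\rho_\zeta(v)$ are logarithmic. By Lemma \ref{forms}, this means $v\in U(\Lambda)$.
\end{proof}

\begin{theorem}
\label{finite}
Let $U$ be a finite product of group schemes of the form $\ZZ/p\ZZ$ and $\alpha_{p^j}$. Then there is an integral Fano threefold $Y$ with $\Upsilon_{Y/k}=\Pic^\tau_{Y/k}\simeq U$.
\end{theorem}

\begin{proof}
For $U=0$ take $Y=\PP^3$. Otherwise, let $\pi\colon F\ra S$ be the morphism constructed above, and take $F\subset X$ from Case (II) of Proposition \ref{ambient}.

As the kernel of a map between locally free sheaves on $\PP^2$, the sheaf $\O_S$ is reflexive, hence locally free. So $S$ is Cohen--Macaulay. As an $\O$-module,
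$$
\shQ=\O_F/\O_S\simeq\partial(\O_{F_1})\oplus\O(-1)^{\oplus b}\oplus\O(-2),
$$
where $b=\dim(\mathfrak{a}/\mathfrak{m}_1)$. This sheaf is torsion-free, which gives Condition (a). Condition (b) holds with $\shH$ the pullback of $\O(1)$. By Propositions \ref{dualizing} and \ref{ambient}, the denormalization $Y$ of $X$ along $\pi$ is an integral Fano threefold.

Duality for $S\ra\PP^2$ gives $\shQ^*=\uHom_\O(\shQ,\O(-2))$. By \eqref{image}, the sheaf $\partial(\O_{F_1})$ has finite colength in $\shN(-\ell)=\O(e-1)^{\oplus np}$, so both have the same dual. Therefore
$$
\shQ^*\simeq\O(-e-1)^{\oplus np}\oplus\O(-1)^{\oplus b}\oplus\O .
$$
It follows that $H^1(S,\shQ^*)=0$ and $h^0(\O_C)=2=h^0(\O_{2F})$. So the group $N$ in Proposition \ref{picard} is trivial. The terms $\Pic^\tau_{X/k}$, $\Pic^\tau_{F/k}$ and $H^1(F,\O_F(-F))$ vanish as well, by Proposition \ref{ambient} and \eqref{fiber}. The exact sequence reduces to an isomorphism $\Pic^\tau_{Y/k}\simeq\Pic^\tau_{S/k}$, and this is $U$ by Proposition \ref{surface}. Being finite and unipotent, it coincides with $\Upsilon_{Y/k}$.
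\end{proof}

\end{document}
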